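\documentclass[pra,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\begin{document}
\title{Optimal Entanglement Concentration of Individual Photon Pairs\\ at Every Success Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that one polarization filter on each photon, with a product state as fallback, reaches the highest singlet fidelity allowed by local operations and classical communication, for every two-qubit state and every prescribed success probability. The optimum is the value of an exact convex program, which we solve in closed form for all X states. We also show that the standard upper bound from partial transposition is not always attainable, even for a single pair.
\end{abstract}
\maketitle

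Teleportation, quantum key distribution and quantum repeaters all consume nearly maximally entangled pairs, while real sources and channels deliver noisy ones. Entanglement concentration improves such pairs by local operations and classical communication (LOCC), at the price of sometimes failing \cite{Ben96}. For photons the most accessible protocols act on one pair at a time \cite{Gisin96,Kwiat01}. They are judged by two competing numbers, the success probability $p$ and the singlet fidelity $F$ of the accepted pairs. The basic problem is to find the largest $F$ at each $p$, together with a device that reaches it.

Tunable optical filters for this task were proposed by Thew and Munro \cite{Thew01} and by Zhang \cite{Zhang01}, who realized an arbitrary local filter with wave plates and one Mach-Zehnder interferometer. For mixed states Zhang's scheme uses the filters leading to the Bell-diagonal normal form \cite{Kent99,Vers01}. These maximize the output entanglement without regard to $p$, which may be small or even tend to zero. The opposite end, $p=1$, was solved by Verstraete and Verschelde \cite{Vers03}, who showed that a filter meets Rains' bound \cite{Rains01} for operations preserving positivity of the partial transpose (PPT). Between these ends, exact results concern pure inputs \cite{Vidal99,Kondra21} or classes of operations larger than LOCC \cite{Regula22}. Rozp\c{e}dek \textit{et al.} \cite{Roz18} extended the PPT bound to every $p$ and found numerically that filtering meets it for one family of states. Sarbishegi and Mirkamali \cite{Sarb25} recently reported numerical agreement with this bound for 50 random real states. To our knowledge, however, the LOCC optimum for a general mixed pair has remained unknown, as has the question whether many outcomes or many rounds of communication are needed to reach it.

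In this paper we solve the problem for all two-qubit states and all $p$. We show that every separable operation, and hence every LOCC protocol, is dominated by a single pair of filters on all inputs at once. Two interferometers with suitable settings therefore attain the whole optimal curve. We give an exact convex program for this curve, a necessary and sufficient test for the settings, and a closed formula for X states. The PPT method cannot give these results, because its bound turns out to be strictly too large for some states.

The central step is to replace all branches of a protocol by one. Let $\ket{0}$ and $\ket{1}$ denote horizontal and vertical polarization, let $\ket{\psi^-}=(\ket{01}-\ket{10})/\sqrt2$, and put $\Psi=\proj{\psi^-}$. Then $S=I-2\Psi$ is the swap operator. The superscript $\Gamma$ denotes transposition of the first qubit, and a product operator is one of the form $K=A\otimes B$. Whatever ancillas and however many rounds an LOCC protocol uses, its successful part is a map $\rho\mapsto\sum_iK_i\rho K_i^\dagger$ with finitely many product operators and $\sum_iK_i^\dagger K_i\le I$. The same holds for limits of such protocols \cite{Chit14}. We call every map of this form a separable protocol, and impose no condition on its failing part. Its performance is fixed by two operators,
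\begin{equation}
G=\sum_iK_i^\dagger K_i,\qquad H=\sum_iK_i^\dagger SK_i, \label{GH}
\end{equation}
through $p=\Tr\rho G$ and $p(2F-1)=-\Tr\rho H$. We call the last quantity the gain.

For an unnormalized vector $\chi$, the concurrence is $C(\chi)=2|\chi_{00}\chi_{11}-\chi_{01}\chi_{10}|$. It obeys $C(K\chi)=|\det A\det B|\,C(\chi)$ and $C(\chi)\le\langle\chi|\chi\rangle$, with equality for maximally entangled $\chi$. For an operator $X\ge0$, $C(X)$ is the minimum of $\sum_jC(x_j)$ over all decompositions $X=\sum_j\proj{x_j}$. This function is convex and is given explicitly by Wootters' formula \cite{Woot98}. We call a pair of Hermitian operators $(G,H)$ \textit{admissible} if there is a $\delta\ge0$ such that
\begin{gather}
H^\Gamma\ge0,\qquad C(H^\Gamma)\le2\delta, \label{a}\\
H\le G, \label{b}\\
\bra{\chi}G\ket{\chi}\ge\delta\,C(\chi)\quad\text{for all }\chi. \label{c}
\end{gather}
These conditions are convex in $(G,H,\delta)$. Since the phase of $\chi$ is free, (\ref{c}) says that the real quadratic form $\bra{\chi}G\ket{\chi}-2\delta\,{\rm Re}(\chi_{00}\chi_{11}-\chi_{01}\chi_{10})$ is nonnegative, which is an $8\times8$ linear matrix inequality.

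\medskip
\noindent\textit{Theorem 1. Every pair of the form (\ref{GH}) is admissible. For every admissible pair there is a single product operator $K$ with}
\begin{equation}
K^\dagger K\le G,\qquad K^\dagger SK\le H. \label{dom}
\end{equation}

Thus one filter, chosen without reference to the input, has at least the gain of the given protocol while passing no more pairs. In particular, its fidelity is at least as high on every input for which the protocol gives $F>1/2$.

To prove the first statement, define for any $2\times2$ matrix $M$
\begin{equation}
T(M)=S(M\otimes M^\dagger)=(I\otimes M)S(I\otimes M^\dagger).
\end{equation}
Then $T(I)=S$ and $K^\dagger T(M)K=T(B^\dagger MA)$. As in Ref.~\cite{Vers03}, we use that $T(M)^\Gamma=\proj{x}$, where $\ket{x}=(I\otimes M)(\ket{00}+\ket{11})$. Since $C(x)=2|\det M|$, condition (\ref{a}) is equivalent to the existence of a decomposition
\begin{equation}
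H=\sum_jT(M_j),\qquad\sum_j|\det M_j|\le\delta. \label{dec}
\end{equation}
For the pair (\ref{GH}) take $M_i=B_i^\dagger A_i$ and $\delta=\sum_i|\det M_i|$. Condition (\ref{b}) follows from $S\le I$, and (\ref{c}) from $\sum_i\|K_i\chi\|^2\ge\sum_iC(K_i\chi)=\delta C(\chi)$.

The second statement rests on the fact that a certain nonconvex function is globally minimal wherever it is stationary and $K$ is invertible. This is analogous to the Kempf-Ness theorem \cite{Kempf79}, which underlies the normal forms, but here the function contains the indefinite operator $S$. For any operators $\rho,\tau\ge0$ let
\begin{equation}
f(K)=\Tr\rho K^\dagger SK+\Tr\tau K^\dagger K,\qquad K=A\otimes B. \label{f}
\end{equation}
Since $f(tK)=t^2f(K)$ for real $t$, this function vanishes at its stationary points. Varying $A\to(I+\epsilon X)A$ with arbitrary complex $X$, and likewise $B$, shows that an invertible $K$ is stationary exactly when both partial traces below vanish:
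\begin{equation}
\Tr_k\left(K\rho K^\dagger S+K\tau K^\dagger\right)=0,\qquad k=1,2. \label{stat}
\end{equation}

\medskip
\noindent\textit{Lemma. If $f$ has an invertible stationary point, then $\Tr\rho H+\Tr\tau G\ge0$ for every admissible pair.}
\medskip

For the proof, let $K$ be that point. Replace $\rho,\tau$ by $K\rho K^\dagger,K\tau K^\dagger$, and replace $G,H$ by $(K^{-1})^\dagger GK^{-1},(K^{-1})^\dagger HK^{-1}$. The new pair satisfies (\ref{b}), (\ref{c}) and (\ref{dec}) with $\delta/|\det A\det B|$ in place of $\delta$. We may therefore assume $K=I$, and (\ref{stat}) becomes
\begin{equation}
\Tr\rho SL=-\Tr\tau L\quad\text{for all }L=X\otimes I+I\otimes X'. \label{stat2}
\end{equation}

We first determine the structure of $\tau$. For Hermitian $X$, the numbers $\Tr\rho S(X\otimes I)$ and $\Tr\rho S(I\otimes X)$ are complex conjugates. By (\ref{stat2}) they are real, hence equal, so the two marginals of $\tau$ coincide. We claim that this forces
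\begin{equation}
\tau=\proj{\chi}+\tau_s,\qquad\tau_s\ge0,\qquad\tau_sS=\tau_s, \label{split}
\end{equation}
with $\chi$ zero or maximally entangled. Put $t=\bra{\psi^-}\tau\ket{\psi^-}$. If $t=0$, take $\chi=0$. Otherwise take $\ket{\chi}=\tau\ket{\psi^-}/\sqrt t$. Then $\tau_s=\tau-\proj{\chi}$ is positive by the Cauchy-Schwarz inequality, and it annihilates $\psi^-$, so that $\tau_sS=\tau_s$. Expand $\ket{\chi}=[(c_0I+\sum_lc_l\sigma_l)\otimes I]\ket{\psi^-}$, with $\sigma_l$ the Pauli matrices. Then $c_0=\sqrt t$ and
\[
2\sqrt t\,{\rm Re}\,c_l=\Tr\tau\{\Psi,\sigma_l\otimes I\}=\tfrac12\Tr\tau(\sigma_l\otimes I-I\otimes\sigma_l)=0 .
\]
Hence $c_0I+\sum_lc_l\sigma_l$ is a multiple of a unitary, which proves (\ref{split}).

We also need an inequality for traceless $2\times2$ matrices $N$:
\begin{equation}
T(N)+\nu S\ge0,\qquad\nu=|\det N|. \label{key}
\end{equation}
Write $N=\vec n\cdot\vec\sigma$ and rotate both qubits so that the $z$ axis is orthogonal to ${\rm Re}\,\vec n$ and ${\rm Im}\,\vec n$. Then $N=n_1\ket{0}\bra{1}+n_2\ket{1}\bra{0}$ with $\nu=|n_1n_2|$. The operator in (\ref{key}) splits into the blocks
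\[
\begin{pmatrix}\nu&n_1\bar n_2\\ \bar n_1n_2&\nu\end{pmatrix}\ \text{on }\ket{00},\ket{11},\qquad
\begin{pmatrix}|n_2|^2&\nu\\ \nu&|n_1|^2\end{pmatrix}\ \text{on }\ket{01},\ket{10},
\]
and both are positive semidefinite.

Now take the decomposition (\ref{dec}), write $M_j=m_jI+N_j$ with $N_j$ traceless, and set
\[
\nu_j=|\det N_j|,\qquad L_j=|m_j|^2I+\bar m_jN_j\otimes I+m_jI\otimes N_j^\dagger,\qquad Q=\sum_j(L_j-\nu_jI).
\]
Since $T(M_j)=SL_j+T(N_j)$, the operator $SQ$ is Hermitian, and (\ref{key}) gives $H\ge SQ$. We obtain three bounds,
\begin{align}
\Tr\rho H&\ge\Tr\rho SQ=-\Tr\tau Q,\nonumber\\
\Tr\tau_sG&\ge\Tr\tau_sH\ge\Tr\tau_sSQ=\Tr\tau_sQ,\\
\bra{\chi}G\ket{\chi}&\ge\delta\langle\chi|\chi\rangle\ge\sum_j(|m_j|^2-\nu_j)\langle\chi|\chi\rangle=\bra{\chi}Q\ket{\chi}.\nonumber
\end{align}
The first uses (\ref{stat2}), and the second uses (\ref{b}) and (\ref{split}). The third uses (\ref{c}), the identity $\det M_j=m_j^2+\det N_j$, and the fact that both marginals of $\chi$ are multiples of $I$. The right-hand sides add up to zero, which proves the lemma.

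We can now complete the proof of Theorem 1. By (\ref{c}) we have $G\ge0$, so $K=0$ works if $H\ge0$. Suppose instead that the lowest eigenvalue of $H$ is $-h<0$. Because $H^\Gamma\ge0$, the expectation of $H$ is nonnegative in every product vector. Every two-dimensional subspace contains a product vector \cite{Sanpera98}, so this eigenvalue is simple and its unit eigenvector $\xi$ is entangled. Let $\varphi(K)$ be the largest eigenvalue of
\[
\Omega(K)=(K^\dagger SK-H)\oplus(K^\dagger K-G).
\]
The product operators form a closed set and $\varphi(K)\ge\|K\|^2-\|G\|$, so $\varphi$ attains its minimum at some product operator $K_0$. We must show that $\varphi(K_0)\le0$.

This minimizer is invertible. Indeed, the range of a singular product operator consists of product vectors, so that $K^\dagger SK\ge0$ and $\varphi(K)\ge h$. On the other hand, there is an $A$ with $(A\otimes I)\xi=\psi^-$, and perturbation of the simple eigenvalue $h$ gives $\varphi(\epsilon A\otimes I)=h-\epsilon^2+O(\epsilon^4)<h$ for small $\epsilon$.

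By the first-order condition for minimizing a largest eigenvalue \cite{first}, there is a density matrix $\rho\oplus\tau$, supported on the top eigenspace of $\Omega(K_0)$, for which $\Tr[(\rho\oplus\tau)\Omega(K)]$ is stationary at $K_0$. This function equals $f(K)-\Tr\rho H-\Tr\tau G$. Hence $f(K_0)=0$, and the lemma yields
\[
\varphi(K_0)=-\Tr\rho H-\Tr\tau G\le0 .
\]
Theorem 1 is proved.

With a single product operator in hand, the optical arrangement is simple. If $K^\dagger K\le I$, we can scale the two factors so that $\|A\|,\|B\|\le1$. Each then has the form $U\,{\rm diag}(\cos\theta,\cos\vartheta)\,U'$, which is one interferometer of Ref.~\cite{Zhang01} between two sets of wave plates. The pair is accepted when both photons pass, which happens with probability $q=\Tr\rho K^\dagger K$. If a larger success probability $p$ is prescribed, a fraction $(p-q)/(1-q)$ of the rejected pairs is replaced by the product state $\ket{01}$ and accepted too. This fallback, taken from Ref.~\cite{Vers03}, has fidelity $1/2$ and leaves the gain unchanged. The parties exchange messages only once.

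\medskip
\noindent\textit{Theorem 2. For any two-qubit state $\rho$ and any $0<p\le1$, the largest fidelity at success probability $p$ is the same for this arrangement, for LOCC and for separable protocols. It equals $F(p)=\frac12+\gamma(p)/(2p)$, where}
\begin{align}
\gamma(p)&=\max\left\{-\Tr\rho K^\dagger SK:\ K=A\otimes B,\ K^\dagger K\le I,\ \Tr\rho K^\dagger K\le p\right\} \label{filter}\\
&=\max\left\{-\Tr\rho H:\ (G,H)\ \text{admissible},\ G\le I,\ \Tr\rho G\le p\right\}. \label{convex}
\end{align}
\textit{For a feasible $K$ in (\ref{filter}) with positive gain, the following are equivalent: (i) $K$ is a global maximum; (ii) $K$ is a local maximum; (iii) Eq.~(\ref{stat}) holds with $\tau=\mu\rho+Z$, for a number $\mu\ge0$ and an operator $Z\ge0$ satisfying}
\begin{equation}
\mu\,(p-\Tr\rho K^\dagger K)=0,\qquad Z(I-K^\dagger K)=0. \label{slack}
\end{equation}

By Theorem 1, the gain of a separable protocol is at most (\ref{convex}), and (\ref{convex}) is at most (\ref{filter}). The arrangement above is LOCC and attains (\ref{filter}), so all these values coincide.

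Clearly (i) implies (ii). If $K_0$ satisfies (ii), it is a local minimum, with value zero, of the largest eigenvalue of
\[
\left(\Tr\rho K^\dagger SK-\Tr\rho K_0^\dagger SK_0\right)\oplus\left(\Tr\rho K^\dagger K-p\right)\oplus\left(K^\dagger K-I\right).
\]
The first-order condition \cite{first} supplies a density matrix $\mu_0\oplus\mu\oplus Z$ that obeys (\ref{slack}) and makes $\mu_0\Tr\rho K^\dagger SK+\Tr(\mu\rho+Z)K^\dagger K$ stationary at $K_0$. This function then vanishes at $K_0$. If $\mu_0$ were zero, that would mean $\mu p+\Tr Z=0$, which is impossible. Dividing by $\mu_0$ gives (iii). Finally, assume (iii). A filter with positive gain is invertible, so the lemma gives
\begin{equation}
-\Tr\rho H\le\mu\Tr\rho G+\Tr Z \label{line}
\end{equation}
for all admissible pairs with $G\le I$. By $f(K)=0$ and (\ref{slack}), the gain of $K$ is exactly $\mu p+\Tr Z$. This gives (i) and completes the proof.

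The LOCC optimum is thus the value of the convex program (\ref{convex}), which has 33 real variables. The settings can also be sought directly from (\ref{filter}), since there are no false local maxima with $F>1/2$. If an optimal filter has $q<p$, then $\mu=0$, and (\ref{line}) shows that $\gamma(p)=\gamma(1)$. The fallback is therefore needed only after the gain has reached its deterministic value.

Pure states, which are already understood \cite{Vidal99,Kondra21}, show how the test (iii) is used. Take $\cos\alpha\ket{01}-\sin\alpha\ket{10}$ with $0<\alpha\le\pi/4$. For $p\le2\sin^2\alpha$ a perfect singlet can be obtained. For larger $p$ put $v=\sin\alpha$ and $u=\sqrt{p-v^2}$, and choose $K={\rm diag}(u/\cos\alpha,1)\otimes I$. The output is $u\ket{01}-v\ket{10}$, and both partial traces of $K\rho K^\dagger S$ equal $-uvI$. Condition (iii) holds with $\mu=v/u$ and $Z=(uv-v^3/u)\proj{10}$. Hence $F(p)=\frac12+uv/p$.

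For mixed states the same test solves the whole class of X states, those commuting with $\sigma_z\otimes\sigma_z$. This class contains every state obtained from the above pure states by local dephasing, depolarization and amplitude damping in the basis $\ket0,\ket1$. Let $a,b,c,d$ be the populations of $\ket{00},\ket{01},\ket{10},\ket{11}$. After local bit flips and phase shifts, an entangled X state has $a\le d$ and $\bra{01}\rho\ket{10}=-z$ with $z>\sqrt{ad}$. No further restriction is placed on $\bra{00}\rho\ket{11}$. For $0\le x\le1$ and $0\le r\le s$ define
\begin{equation}
w_{rs}(x)=w_{sr}(x)=\begin{cases}2x\sqrt{rs},&sx^2\le r,\\ r+sx^2,&sx^2>r.\end{cases}
\end{equation}
This is the minimum of $rg+sg'$ over $g,g'\in[0,1]$ with $gg'=x^2$. Since $bc\ge z^2>0$, the sum $w_{ad}+w_{bc}$ increases strictly from $0$ to $1$. Let $x_p$ be the point where it equals $p$. Then the optimum over all LOCC protocols is
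\begin{equation}
F(p)=\frac12+\frac{2zx-w_{ad}(x)}{2p},\qquad x=\min\{x_p,\,z/d\}, \label{X}
\end{equation}
where $z/d=\infty$ if $d=0$.

To derive (\ref{X}), first restrict $A$ and $B$ to be diagonal. The transmissions $g_{jk}=|A_{jj}B_{kk}|^2$ of an invertible filter can be any numbers in $(0,1]$ with $g_{00}g_{11}=g_{01}g_{10}$. Call this product $x^2$. With the best phases the gain is $2zx-ag_{00}-dg_{11}$, and the passing probability is $ag_{00}+dg_{11}+bg_{01}+cg_{10}$. At fixed $x$, one choice of the $g_{jk}$ both raises the gain to $2zx-w_{ad}(x)$ and lowers the probability to $w_{ad}(x)+w_{bc}(x)$. This gain increases from zero up to $x=z/d$ and decreases afterwards, so (\ref{X}) is the best value for diagonal filters.

Next repeat the step from (ii) to (iii) with diagonal $A$ and $B$ only. It gives $\mu$ and a diagonal $Z$, obeying (\ref{slack}), for which $f$ is stationary in all diagonal directions. Since $\rho$, $Z$ and $S$ commute with $\sigma_z\otimes\sigma_z$, the function $f$ is invariant under $(A,B)\to(\sigma_zA\sigma_z,\sigma_zB\sigma_z)$. This map fixes the filter and reverses all off-diagonal directions, so those derivatives vanish as well. Thus (iii) holds, and (\ref{X}) is the global optimum.

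For example, the state $\lambda\Psi+(1-\lambda)\proj{11}$ with $0<\lambda<1$ approaches a Bell-diagonal state under filtering only as $p\to0$. Equation (\ref{X}) gives
\begin{equation}
F(p)=\begin{cases}\dfrac{2\lambda}{\lambda+\sqrt{\lambda^2+4p(1-\lambda)}},&4p(1-\lambda)\le3\lambda^2,\\[3mm]
\dfrac12+\dfrac{\lambda^2}{8p(1-\lambda)},&\text{otherwise}.\end{cases}
\end{equation}
This is the family whose filtering was compared numerically with the PPT bound in Ref.~\cite{Roz18}. At $p=1$ the formula reduces to that of Ref.~\cite{Vers03}.

A single filter also suffices when the output is judged by its concurrence. In this case the statement extends to any number of parties and any local dimensions. On a space of total dimension $n$, put $D(K)=|\det K|^{2/n}$.

\medskip
\noindent\textit{Theorem 3. For any finite set of product operators $K_i$ on this space, there is a product operator $K$ with $K^\dagger K\le\sum_iK_i^\dagger K_i$ and $D(K)=\sum_iD(K_i)$.}
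\medskip

Singular $K_i$ can be dropped, and by induction it is enough to merge two invertible ones. Put $D_i=D(K_i)$, $P_i=K_i^\dagger K_i/D_i$ and $s=D_2/(D_1+D_2)$. The weighted geometric mean \cite{Bhatia07}
\[
P=P_1^{1/2}\left(P_1^{-1/2}P_2P_1^{-1/2}\right)^sP_1^{1/2}
\]
is a positive product operator with determinant one, because $P_1$ and $P_2$ are. The scalar inequality $y^s\le1-s+sy$ gives $P\le(1-s)P_1+sP_2$. Hence $K=[(D_1+D_2)P]^{1/2}$ has both properties.

Now let $E$ be any measure with $E(K\rho K^\dagger)=D(K)E(\rho)$ for product $K$, such as the concurrence \cite{Kent99,Vers01} or its determinant-based generalizations \cite{SL}. By Theorem 3, the largest value of $E$ averaged over the accepted branches, at success probability $p$, is
\begin{equation}
\frac{E(\rho)}{p}\max\left\{D(K):\ K\ \text{product},\ K^\dagger K\le I,\ \Tr\rho K^\dagger K\le p\right\}.
\end{equation}
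It is attained with one filter per party, the fallback being counted as a separate branch.

It remains to compare the exact optimum with the PPT bound of Ref.~\cite{Roz18}. In our notation, that bound maximizes the gain $-\Tr\rho H$ subject to $\Tr\rho G=p$ and
\begin{equation}
-G\le H\le G\le I,\qquad G^\Gamma\le I,\qquad0\le H^\Gamma\le2G^\Gamma. \label{ppt}
\end{equation}
It is exact at $p=1$ \cite{Vers03}. To see that it is not exact in general, define
\begin{align*}
\omega&=24\Psi+\tfrac14\left[9I+(2\sigma_x-4\sigma_z)\otimes I+I\otimes(2\sigma_z-4\sigma_x)\right],\\
K&=(2I-\sigma_z)^{-1/2}\otimes(2I-\sigma_x)^{-1/2},\qquad\rho=K^{-1}\omega K^{-1}/148 .
\end{align*}
Since $9>2\sqrt{20}$ and $\Tr\omega K^{-2}=148$, this $\rho$ is a real density matrix of full rank. Let $\ket{\pm}$ be the eigenvectors of $\sigma_x$. Then $K^2\le I$, $K\ket{0+}=\ket{0+}$, and for $k=1,2$
\[
-\Tr_k(\omega S)=\tfrac{39}{4}I+\tfrac12(\sigma_x+\sigma_z)=\Tr_k\left(\tfrac12\omega+3\proj{0+}\right).
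\]
So (iii) holds at $p=33/148$ with $\mu=1/2$ and $Z=\frac{3}{148}\proj{0+}$. By (\ref{line}), every separable protocol on this state obeys
\begin{equation}
F\le\frac34+\frac{3}{296\,p}, \label{sepbound}
\end{equation}
whatever its success probability. Now take
\begin{equation}
H=\kappa KSK,\qquad G=\kappa K\left[(1+\epsilon^2)I-\epsilon\Delta\right]K,\qquad\Delta=\tfrac12(\sigma_z\otimes\sigma_x-\sigma_x\otimes\sigma_z), \label{point}
\end{equation}
with $\epsilon=1/20$ and $\kappa=51/50$. This pair satisfies (\ref{ppt}) \cite{check}. From $\Tr\omega=33$, $\Tr\omega S=-39/2$ and $\Tr\omega\Delta=0$, we find
\[
p=\frac{33\kappa(1+\epsilon^2)}{148}\approx0.228,\qquad F=\frac12+\frac{13}{44(1+\epsilon^2)}>0.7947 ,
\]
whereas (\ref{sepbound}) requires $F<0.7945$ at this $p$. PPT operations were known to outperform LOCC on single copies in higher dimensions \cite{Ishizaka05}, and the example shows that this already happens for two qubits. The gap exhibited here is small, and we have not tried to maximize it. A gap of this size is compatible with the close numerical agreement reported in Ref.~\cite{Sarb25}.

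In conclusion, the best fidelity obtainable from one photon pair at any success probability is given by the convex program (\ref{convex}), and it is reached with one interferometer per photon and a product-state fallback. Further outcomes, further rounds of communication and general separable operations bring no improvement. The result for determinant-based measures holds for any number of parties, but Theorem 1 is special to two qubits: it fails as soon as one input is a qutrit \cite{qutrit}. The optimal fidelity for larger inputs, including several pairs processed together, remains open.

\begin{thebibliography}{99}
\bibitem{Woot98} W. K. Wootters, Phys. Rev. Lett. {\bf 80}, 2245 (1998). The formula is $C(X)=\max\{0,\lambda_1-\lambda_2-\lambda_3-\lambda_4\}$, where the $\lambda_i$ are the square roots, in decreasing order, of the eigenvalues of $X(\sigma_y\otimes\sigma_y)X^T(\sigma_y\otimes\sigma_y)$.
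\bibitem{check} Put $J=(1+\epsilon^2)I-\epsilon\Delta$ and $\ket{\phi^+}=(\ket{00}+\ket{11})/\sqrt2$, so that $\Delta=\ket{\phi^+}\bra{\psi^-}+\ket{\psi^-}\bra{\phi^+}$. The factors of $K$ are real symmetric and $\Delta^\Gamma=\Delta$. Hence $G^\Gamma=G$ and $H^\Gamma=2\kappa K\proj{\phi^+}K\ge0$. It remains to show that $J\pm S$, $J-\proj{\phi^+}$ and $K^{-2}-\kappa J$ are positive. On the span of $\phi^+$ and $\psi^-$, the operators $J\pm S$ have positive diagonal and determinant $\epsilon^2+\epsilon^4$, while $J-\proj{\phi^+}$ has positive diagonal and determinant $\epsilon^4$. On the orthogonal complement all three are positive multiples of $I$. The operator $K^{-2}-\kappa J$ also splits into two blocks. On the span of $\ket{0-}$ and $\ket{1+}$ it is at least $3-\kappa(1+\epsilon+\epsilon^2)>0$. In the basis $\ket{0+},\ket{1-}$ of the other block, its diagonal entries are exactly $0.00295$ and $8.00295$ and its off-diagonal entries are $-0.0255$, so the determinant is positive.
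\bibitem{qutrit} Take $K_1=I\otimes(\ket0\bra0+\ket1\bra1)/\sqrt2$ and $K_2=I\otimes(\ket0\bra1+\ket1\bra2)/\sqrt2$. Then $2H$ contains the block $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ twice, on $\ket{01},\ket{10}$ and on $\ket{11},\ket{02}$, so $H$ has two negative eigenvalues. Any $K^\dagger SK$ has at most one, and therefore $K^\dagger SK\le H$ is impossible.
\end{thebibliography}

\end{document}
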